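# A short proof of the classification of connected quandles of order p³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianco and Bonatto classified the non-affine connected quandles of order $p^3$ for primes $p>3$. We give a short proof that works for all primes. Once the displacement group is known to be a $p$-group, the proof needs only elementary commutator identities and linear algebra in $\mathbb F_p^2$.

## 1. Introduction

A *quandle* is a set $Q$ with an operation $*$ such that each left multiplication $L_q$ is an automorphism fixing $q$. It is *connected* if the $L_q$ generate a transitive group, *faithful* if the $L_q$ are distinct, and *latin* if all right multiplications are bijective. Its *displacement group* is $\operatorname{Dis}Q=\langle L_qL_{q'}^{-1}:q,q'\in Q\rangle$.

If $f$ is an automorphism of a group $G$ and $H\le\operatorname{Fix}f$, then
$$gH*kH=gf(g^{-1}k)H$$
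defines a quandle $\mathcal Q(G,H,f)$ on $G/H$. A quandle isomorphic to some $\mathcal Q(G,1,f)$ is *principal*. It is *affine* if moreover $G$ can be taken abelian.

### Known results

Connected quandles of order $p$ and $p^2$ are affine, by Etingof, Guralnick and Soloviev [EGS] and Graña [Gr]. Hou [Ho] classified the affine quandles of order $p^3$. Orders 8 and 27 are covered by computer enumerations [V, HSV].

Bianco and Bonatto [BB] classified the non-affine connected quandles of order $p^3$ for $p>3$. They bound the displacement group using the commutator theory of quandle congruences. They then take the groups of order $p^4$ and their automorphism groups from the literature, and compute conjugacy classes group by group in a technical appendix. I know of no other proof. Later work [B] uses their list as an input.

### The theorem

Write $g^k=k^{-1}gk$ and $[g,k]=g^{-1}g^k$. Exponents of elements of order $p$ are read in $\mathbb F_p$.

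Let $E$ be the nonabelian group of order $p^3$ and exponent $p$ if $p$ is odd, and the quaternion group of order 8 if $p=2$.

For odd $p$ put $\varepsilon=\binom p3\bmod p$. Thus $\varepsilon=0$ for $p>3$, and $\varepsilon=1$ for $p=3$. For $\alpha,\beta\in\mathbb F_p$, let $G(\alpha,\beta)$ be the group generated by $x,y,h,z$ subject to
$$
\begin{gathered}
[y,x]=h,\qquad [h,x]=z,\qquad [h,y]=1,\qquad z\text{ central},\\
h^p=z^p=1,\qquad x^p=z^\alpha,\qquad y^p=z^{\beta-\varepsilon}.
\end{gathered}\tag{1}
$$
Fix a nonsquare $w\in\mathbb F_p$ and put
$$\mathcal P=\{(0,1)\}\cup\{(1,t):t\in\mathbb F_p\},\qquad \mathcal S=\mathcal P\cup w\mathcal P.$$
The set $\mathcal P$ represents the nonzero vectors of $\mathbb F_p^2$ up to nonzero scalars, and $\mathcal S$ represents them up to nonzero squares. For each $\eta\in\mathcal S$ fix a vector $\eta^*\notin\mathbb F_p\eta$.

**Theorem.** *Let $p$ be a prime. The following is a complete list, without repetition, of the non-affine connected quandles of order $p^3$ up to isomorphism.*

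**(a)** *The quandles $\mathcal Q(E,1,f_A)$. Here $A$ runs over representatives of the $p^2-p-1$ conjugacy classes of $\mathrm{GL}_2(\mathbb F_p)$ without eigenvalue $1$, and $f_A$ is any one automorphism inducing $A$ on $E/E'$.*

**(b)** *For odd $p$, the $p^2+6p+3$ quandles $\mathcal Q(G(\alpha,\beta),\operatorname{Fix}f,f)$ in this table.*

| Type | $f(x)$ | $f(y)$ | Parameters | Number |
|---|---|---|---|---|
| I | $x^az^c$ | $y^{1/a}$ | $2\le a\le p-2$, $\ \beta=0$, $\ (\alpha,c)\in\{0\}\cup\mathcal P$ | $(p-3)(p+2)$ |
| II | $x^{-1}z^c$ | $y^{-1}z^d$ | $(\beta,d)=0$, $\ (\alpha,c)\in\{0\}\cup\mathcal P$ | $p+2$ |
| II | $x^{-1}z^c$ | $y^{-1}z^d$ | $(\beta,d)=\eta\in\mathcal S$, $\ (\alpha,c)\in\{0,\eta^*\}$ | $4p+4$ |
| III | $x^{-1}y$ | $y^{-1}z^d$ | $\beta=0$, $\ (\alpha,d)\in\{0\}\cup\mathcal S$ | $2p+3$ |

*In each case the group shown is the displacement group. The quandles in (a) are principal and those in (b) are not. All are latin except those in (a) with $\det A=1$, which are not faithful.*

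For odd $p$ the total is $(p+2)(2p+1)$.

### What is new

For $p>3$ this is the classification of [BB], with different representatives. Section 5 matches the two lists. The contribution here is the proof, which also covers $p=2,3$ without a computer.

We keep the plan of [BB], which is to bound the displacement group and then classify automorphisms. Both steps become much shorter.

* The bound takes a few lines of group theory (Lemma 2), with no congruences or coverings.
* We need no list of groups of order $p^4$ or of their automorphism groups, and we compute no centralizers of automorphisms. Instead we choose generators adapted to $f$ and classify $G$ and $f$ together. The isomorphism problem then reduces to three change-of-basis rules, (6)–(8).

Besides textbook group theory, the proof uses one result.

> **Theorem** [EGS, Appendix]. If a finite group $\Gamma$ is generated by a conjugacy class whose size is a power of $p$, then $\Gamma/O_p(\Gamma)$ is cyclic. Here $O_p(\Gamma)$ is the largest normal $p$-subgroup.

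This result is not elementary. We use it only to show that the displacement group is a $p$-group, a fact that [BB] also quotes from the literature.

## 2. From quandles to small p-groups

Call $(G,H,f)$ a *triple* if $G$ is a finite group, $f\in\operatorname{Aut}G$, the subgroup $H\le\operatorname{Fix}f$ is core-free, and the elements $gf(g)^{-1}$ generate $G$. The first lemma is standard [J, HSV].

**Lemma 1.** *The construction $\mathcal Q$ is a bijection from isomorphism classes of triples to isomorphism classes of finite connected quandles. The quandle $\mathcal Q(G,H,f)$ of a triple has displacement group $G$. It is principal if and only if $H=1$, and affine if and only if $G$ is abelian.*

*Proof.* Let $Q$ be connected and $e\in Q$. Put $G=\operatorname{Dis}Q$, let $H$ be the stabilizer of $e$ in $G$, and put $f(g)=L_egL_e^{-1}$. The $L_q$ generate $G\langle L_e\rangle$ and $L_e$ fixes $e$. So $G$ is transitive and $H$ is core-free.

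The identity $L_{g(e)}=gL_eg^{-1}$ shows that $H\le \operatorname{Fix}f$ and that the elements $gf(g)^{-1}=L_{g(e)}L_e^{-1}$ generate $G$. It also shows that $gH\mapsto g(e)$ is an isomorphism $\mathcal Q(G,H,f)\to Q$. Since $G$ acts transitively by automorphisms, another choice of $e$ gives an isomorphic triple.

Conversely, in any $\mathcal Q(G,H,f)$ we have $L_H(kH)=f(k)H$, and $L_{gH}L_H^{-1}$ is left translation by $gf(g)^{-1}$. So a triple gives a connected quandle, and is recovered from it at the point $e=H$.

The same formula shows that the displacement group of any $\mathcal Q(K,1,\phi)$ consists of left translations of $K$. It therefore has trivial stabilizers, and is abelian if $K$ is. The converse assertions are clear, since a core-free subgroup of an abelian group is trivial. ∎

From now on, $(G,H,f)$ is the triple of a non-affine connected quandle $Q$ of order $p^3$.

The $L_q$ form a conjugacy class of the group $\Gamma$ that they generate. Its size divides $p^3$, because the stabilizer of $e$ centralizes $L_e$. By the quoted theorem, all the $L_q$ have the same image in $\Gamma/O_p(\Gamma)$. Hence $G$ is a nonabelian $p$-group.

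Put $V=G/G'$, and let $A$ be the map induced by $f$ on $V$. A subset generates a finite $p$-group if and only if it generates the abelianization. So the generation condition on a triple says exactly that **$1-A$ is invertible**.

**Lemma 2.** *We have $V\cong\mathbb F_p^2$ and $G'=H\times Z$, where $Z=G'\cap Z(G)$ has order $p$. Either $H=1$, or $|H|=p$ and $[G',G]=Z$. If $f$ acts nontrivially on $Z$, then $Q$ is latin. Otherwise $Q$ is not faithful, and so not latin.*

*Proof.* Since $A$ fixes no nonzero element, $H\le G'$. (This observation is from [BB].) Also $H\ne G'$, because $H$ is core-free. As $G$ is nonabelian, $V$ is not cyclic. So $|G:H|=p^3$ forces $V\cong\mathbb F_p^2$ and $|G':H|=p$. The central subgroup $Z$ is nontrivial and meets the core-free subgroup $H$ trivially. Hence $G'=H\times Z$ and $|Z|=p$.

It follows that $f$ acts trivially on $G'/Z$. So for $k\in G'$ and $g\in G$,
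$$k^g\equiv f(k^g)=f(k)^{f(g)}\equiv k^{f(g)}\pmod Z.$$
Thus the generators $gf(g)^{-1}$ of $G$ centralize $G'/Z$, which means that $[G',G]\le Z$. Commutation therefore induces an alternating bilinear map $V\times V\to G'/Z$ whose values generate $G'/Z$. Since $\dim V=2$, we get $|H|=|G'/Z|\le p$. If $H\neq1$, then $H$ is not central, so $[G',G]=Z$.

By transitivity, $Q$ is latin if the single right multiplication $R(gH)=gf(g)^{-1}H$ is injective. Suppose that $R(gH)=R(kH)$. Then $g\equiv k\pmod{G'}$, so $kH=gtH$ with $t\in Z$. Since $R(gtH)=tf(t)^{-1}R(gH)$ and $Z\cap H=1$, we get $f(t)=t$. So $R$ is injective if $f$ is nontrivial on $Z$. Otherwise $L_{tH}=L_H$ for all $t\in Z$. ∎

## 3. The case H = 1

Here $|G|=p^3$, and $f$ acts on $Z=G'$ by the scalar $\delta=\det A$. The characteristic polynomial $\chi(t)=t^2-(\operatorname{tr}A)t+\delta$ satisfies
$$\chi(\delta)=\delta\,\chi(1)\ne0.$$
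So $A-\delta$ is invertible.

If $p$ is odd, then $(gk)^p=g^pk^p[k,g]^{\binom p2}=g^pk^p$. Thus $g\mapsto g^p$ induces a linear map $\pi:V\to Z$. It commutes with $f$, so $\pi\circ(A-\delta)=0$ and hence $\pi=0$. If $p=2$, then $G$ is not dihedral, since the characteristic cyclic subgroup of order 4 would give a nonzero fixed vector of $A$. In both cases $G\cong E$.

Every generating pair $x,y$ of $E$ satisfies the same defining relations. For odd $p$ they say that $x^p=y^p=1$ and $[y,x]$ is central. For $p=2$ they are $x^2=y^2=(xy)^2$. Hence every $A\in\mathrm{GL}_2(\mathbb F_p)$ is induced by exactly $p^2$ automorphisms. In particular, those inducing the identity are the $p^2$ inner automorphisms $\iota_g:k\mapsto gkg^{-1}$. Now
$$\iota_g\,f\,\iota_g^{-1}=\iota_{gf(g)^{-1}}\,f .$$
So when $1-A$ is invertible, all automorphisms inducing $A$ are conjugate. The triples with $H=1$ therefore correspond exactly to the conjugacy classes of invertible matrices without eigenvalue 1.

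There are $p-2$ scalar classes. A non-scalar class is determined by $\chi$, and hence by the arbitrary nonzero values $\chi(0)$ and $\chi(1)$. The total is $p-2+(p-1)^2=p^2-p-1$. This gives (a). By Lemma 2, these quandles are latin exactly when $\det A\ne1$.

## 4. The case |H| = p

### Frames

By Lemma 2, the group $G$ satisfies
$$G/G'\cong G'\cong\mathbb F_p^2,\qquad Z=[G',G]=G'\cap Z(G)\text{ has order }p.\tag{$*$}$$
In any such group, commutation induces surjective bilinear maps
$$V\times V\to G'/Z,\qquad G'/Z\times V\to Z.$$
So the characteristic subgroup $M=C_G(G')$ has index $p$. It is abelian, because $G'$ is central in $M$ and $M/G'$ is cyclic.

A *frame* is a pair $(x,y)$ with $x\in G\setminus M$ and $y\in M\setminus G'$. It generates $G$. We always put $h=[y,x]$ and $z=[h,x]$, so that $G'=\langle h,z\rangle$ and $Z=\langle z\rangle$. Any other frame satisfies
$$x'\equiv x^ry^s,\qquad y'\equiv y^u\pmod{G'},\qquad p\nmid ru.\tag{2}$$
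By bilinearity,
$$h'\equiv h^{ru}\pmod Z,\qquad z'=z^{r^2u}.\tag{3}$$

Apply this to the frame $(f(x),f(y))$. Since $f$ is trivial on $G'/Z$, we get
$$f(x)\equiv x^ay^b,\qquad f(y)\equiv y^{1/a}\pmod{G'},\qquad a\ne0,1.\tag{$**$}$$
In particular $p$ is odd. By (3) we have $f(z)=z^a$, so $Q$ is latin.

Conversely, suppose that a group $G$ and an automorphism $f$ satisfy $(*)$ and $(**)$. Then $1-A$ is invertible, and $f$ has the distinct eigenvalues $1$ and $a$ on $G'$. So $G'=\operatorname{Fix}f\times Z$. The subgroup $\operatorname{Fix}f$ has order $p$ and is not central, so it is core-free.

Thus the triples with $|H|=p$ are exactly the $(G,\operatorname{Fix}f,f)$ satisfying $(*)$ and $(**)$. It remains to classify these pairs $(G,f)$ up to isomorphism.

**Lemma 3.** *Let $p$ be odd and let $G$ satisfy $(*)$. Each frame gives a presentation (1) of $G$, with unique $\alpha,\beta$. Under the change of frame (2),*
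$$\alpha'=\frac{r\alpha+s\beta}{r^2u},\qquad \beta'=\frac{\beta}{r^2}.\tag{4}$$
*Conversely, every $G(\alpha,\beta)$ satisfies $(*)$ and has $(x,y)$ as a frame.*

*Proof.* By induction, $h^{x^i}=hz^i$ and $y^{x^i}=yh^iz^{\binom i2}$. So $x^p$ commutes with $y$. Also $(y^p)^x=(yh)^p=y^p$. Hence $x^p$ and $y^p$ lie in $G'\cap Z(G)=Z$, and (1) holds for unique $\alpha,\beta$. These relations define a group of order at most $p^4$, so they present $G$.

For $m\in M$ we have $(xm)^n=x^n\prod_{i=0}^{n-1}m^{x^i}$. Therefore
$$(xy^jh^t)^n=x^n\,y^{jn}\,h^{tn+j\binom n2}\,z^{t\binom n2+j\binom n3}.\tag{5}$$
Taking $n=p$ shows that $g^p=z^{\alpha+j\beta}$ whenever $g\equiv xy^j\pmod{G'}$. Since $p\nmid r$, the element $x'$ is the $r$-th power of such a $g$, with $j=s/r$. So $x'^p=z^{r\alpha+s\beta}$. Since $M$ is abelian, $y'^p=z^{u(\beta-\varepsilon)}$. Now (3) gives (4), because $\varepsilon/r^2=\varepsilon$: either $\varepsilon=0$, or $p=3$ and $r^2=1$.

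For the converse, take the abelian group of order $p^3$ generated by $y,h,z$ with $h^p=z^p=1$ and $y^p=z^{\beta-\varepsilon}$. Its automorphism $y\mapsto yh$, $h\mapsto hz$, $z\mapsto z$ has order $p$ and fixes $z^\alpha$. So there is a cyclic extension of order $p^4$ in which $x$ induces this automorphism and $x^p=z^\alpha$. This extension is $G(\alpha,\beta)$. The relations give $G'=\langle h,z\rangle$, $[G',G]=\langle z\rangle$ and $M=\langle y,h,z\rangle$, as required. ∎

By Lemma 3, an automorphism carries one frame to another if and only if the two frames have the same $(\alpha,\beta)$. Put $(r,s,u)=(a,b,1/a)$ in (4). We find that an assignment of the form $(**)$ defines an automorphism if and only if $b\beta=(a^2-1)\beta=0$. Since $a\ne1$, this says
$$\beta=0\quad\text{or}\quad A=-I.$$
In particular, every row of the table defines a pair $(G,f)$ of the required kind.

### Lifting eigenvectors

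Suppose that $gG'$ is an eigenvector of $A$ with eigenvalue $n$. Call $g$ *good* if $f(g)\in g^nZ$. This does not depend on the integer representing $n$, because $g$ belongs to a frame and so $g^p\in Z$. If $g$ is good and $p\nmid r$, then $g^r$ is good.

**Lemma 4.** *The good elements lifting a given eigenvector form exactly one coset of $Z$.*

*Proof.* The group $G'/Z$ is central in $G/Z$ and is fixed pointwise by $f$. So for $k\in G'$,
$$(gk)^{-n}f(gk)\equiv g^{-n}f(g)\cdot k^{1-n}\pmod Z.$$
Since $g^{-n}f(g)\in G'$ and $n\ne1$ in $\mathbb F_p$, the right side is trivial for exactly one coset $kZ$. ∎

### The three types

The eigenvalue $a$ of $f$ on $Z$ is an invariant of $(G,f)$. Say that the pair has

* type I if $a\ne-1$;
* type II if $A=-I$;
* type III if $a=-1$ and $A\ne-I$.

Call a frame *standard* if $f(x)$ and $f(y)$ have the form shown in the table for that type, with no restriction on $c$ and $d$. By Lemma 3, two pairs are isomorphic if and only if they have the same type and have standard frames with the same parameters. For each type we now find one standard frame $(x,y)$ and compare it with any other $(x',y')$.

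**Type I.** Here $p>3$ and $\beta=0$, so $M$ has exponent $p$. Regard $a$ as an integer with $2\le a\le p-2$. The eigenvalues $a$ and $1/a$ of $A$ are distinct. Good lifts of the corresponding eigenvectors form a frame with
$$f(x)=x^az^c,\qquad f(y)=y^{1/a}z^d.$$
Replacing $y$ by $yz^t$ adds $t(a-1/a)$ to $d$. So we can make $d=0$, and the frame is then standard.

Every frame $(x^r,y^u)$ is also standard. By Lemma 4, any standard frame has $x'\in x^rZ$ and $y'\in y^uZ$ for some $r,u$. Since $f(z)=z^a$, we get $f(x')=x'^az^{rc}$. So (3) and (4) give
$$(\alpha',c')=\frac1{ru}\,(\alpha,c).\tag{6}$$
For each $a$, the classes are therefore represented by $(\alpha,c)\in\{0\}\cup\mathcal P$.

**Type II.** Every nonzero vector is an eigenvector, and the standard frames are the frames of good elements. Choose one, with $f(x)=x^{-1}z^c$ and $f(y)=y^{-1}z^d$. Given $r,s,u$ as in (2), put $g=y^jx^ry^j$, where $2j\equiv s\pmod p$. This word is a palindrome, so
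$$f(g)=g^{-1}z^{rc+sd},\qquad f(y^u)=y^{-u}z^{ud}.$$
By Lemma 4, the standard frames are exactly those with $x'\in gZ$ and $y'\in y^uZ$ for some $r,s,u$. The factors from $Z$ do not change $x'f(x')$ or $y'f(y')$, because $f$ inverts $Z$.

Thus $(c,d)$ obeys the same law (4) as $(\alpha,\beta)$. With $\xi=(\alpha,c)$ and $\eta=(\beta,d)$, this reads
$$\xi'=\frac{r\xi+s\eta}{r^2u},\qquad \eta'=\frac{\eta}{r^2}.\tag{7}$$

If $\eta=0$, the classes are represented by $\xi\in\{0\}\cup\mathcal P$. If $\eta\ne0$, choose $r$ to move $\eta$ to its unique representative in $\mathcal S$. The remaining changes are $\xi\mapsto\lambda\xi+\mu\eta$, with arbitrary $\lambda\neq0$ and $\mu$. They have two orbits, the line $\mathbb F_p\eta$ and its complement. These are represented by $0$ and $\eta^*$.

**Type III.** Here $\beta=0$, and $A+1$ has kernel and image $M/G'$. So for any $x\notin M$, putting $y=xf(x)$ gives a frame with $f(x)=x^{-1}y$. This frame is standard exactly when $y$ is good. Replacing $x$ by $xk$, with $k\in G'$, multiplies $y$ by $k^2$ modulo $Z$. As $p$ is odd, Lemma 4 shows that every coset of $G'$ outside $M$ contains the first member of a standard frame.

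Let $(x,y)$ and $(x',y')$ be standard, with $x'\equiv x^ry^s\pmod{G'}$. Applying $A+1$ gives $y'\equiv y^r\pmod{G'}$. So $u=r$, and $y'\in y^rZ$ by Lemma 4. Hence $f(y')=y'^{-1}z^{rd}$, and (3) and (4) give
$$(\alpha',d')=\frac1{r^2}\,(\alpha,d).\tag{8}$$
Every $r\ne0$ occurs, so the classes are represented by $(\alpha,d)\in\{0\}\cup\mathcal S$.

These are exactly the rows of the table. The numbers follow from $|\mathcal P|=p+1$ and $|\mathcal S|=2p+2$. This gives (b) and completes the proof of the Theorem. ∎

## 5. Comparison with earlier results

This section is not needed for the proof.

### The tables of Bianco and Bonatto

Let $p>3$. Table numbers refer to the arXiv version of [BB]. Its Table 1 lists the classes in (a) by the canonical form of $A$. Its groups $G_7,G_8,G_9,G_{10}$ are $G(0,0)$, $G(1,0)$, $G(0,1)$, $G(0,w)$, with $(g_1,g_2,g_3,g_4)=(x,y,h,z)$.

We read each automorphism from the images of $g_1$ and $g_2$, which force those of $g_3$ and $g_4$. We also correct three misprints:

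* The fourth row of Table 1 should include $\lambda=-1$, as its count does.
* The relations of $G_{10}$ should read $[g_3,g_1]=g_4$ and $g_2^p=g_4^w$.
* The last two rows of Table 2 should have $g_2\mapsto g_2^{-1}g_4^s$, as in the appendix of [BB].

Every entry of Table 2 then has $f(h)=hz^{(a-1)/2}$. Its nine rows match our list bijectively, as follows.

1. Rows 1 and 4 have $f(x)=x^ay^b$ and $f(y)=y^{1/a}$, with $(\alpha,b)\in\{0\}\cup\mathcal P$. Put $j=ab/(a^2-1)$. By (5), the frame $(xy^jh^{-aj/2},y)$ is standard, with $c=a^2b/12$. This gives type I.

2. The entries of rows 2, 3, 6 and 7 with $A=-I$ are already standard. They have $\eta=0$ and $\xi\in\{0\}\cup\mathcal P$, or $\eta\in\{(0,1),(0,w)\}$ and $\xi\in\{0,(1,1)\}$. This gives type II with $\beta=0$.

3. Rows 8 and 9 have $\beta\in\{1,w\}$, $f(x)=x^{-1}h^k$ and $f(y)=y^{-1}z^d$, with $k\in\{0,1\}$ and $d$ arbitrary. The frame $(xh^{-k/2},y)$ is standard, with $\xi=(0,k)$ and $\eta=(\beta,d)$. This gives the rest of type II.

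4. Row 5 and the remaining entries of rows 2 and 3 have $f(x)=x^{-1}y^bz^c$ and $f(y)=y^{-1}z^d$. Either $\alpha=0$, $b=1$ and $d\in\{0,1,w\}$, or $\alpha=1$, $b\in\{1,w\}$ and $d$ is arbitrary. The frame $(x,y^bz^c)$ is standard, with parameters $(\alpha/b,d)$. This gives type III.

### Small primes

The Theorem gives one non-affine connected quandle of order 8, which is not latin. It gives 35 of order 27, three of which are not latin. This agrees with the computer enumerations [V, HSV]. They find 3 connected, 2 latin and 2 connected affine quandles of order 8. For order 27 the numbers are 65, 62 and 30.

### Bruck loops

Let $p$ be odd. The quandle of a triple is involutory, meaning that $L_q^2=1$ for all $q$, exactly when $f^2=1$. This forces $A=-I$. Such a quandle in (a) is not latin. In (b) it must have type II with $c=d=0$, which leaves
$$(\alpha,\beta)=(0,0),\ (1,0),\ (0,1),\ (0,w).$$
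Inversion on the three abelian groups of order $p^3$ gives the affine examples. So there are seven involutory latin quandles of order $p^3$.

By the Kikkawa–Robinson correspondence between involutory latin quandles and uniquely 2-divisible Bruck loops [SV, Theorem 3.1], there are seven Bruck loops of order $p^3$. As noted in [BB], this is also the number of commutative automorphic loops of that order [BGV].
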